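# Phase Diagram of Congested Traffic Flow: An Analytic Study

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the phase diagram of a highway with one on-ramp from the Aw–Rascle–Zhang equations with relaxation, for a general class of velocity and pressure functions. Two explicit curves in the plane of the upstream and ramp fluxes separate free flow, pinned clusters, and expanding congestion. The outflow of the homogeneous congested state is exactly universal for strong ramps, and it decreases with the ramp flux precisely when oscillations grow towards upstream. Pinned clusters have an explicit width, which can be arbitrarily large. Under two explicit inequalities they are nonlinearly stable and forget their history, and small flux fluctuations change their mean width only at second order. Several, but not all, of the known differences between theory and highway data are thereby accounted for.

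---

Traffic near a highway bottleneck is a driven system whose states can be watched directly, and a basic question is which state appears for which inflows. Simulations [1,2] suggested that the answer is a phase diagram in the upstream flux $f_{\rm up}$ and the ramp flux $f_{\rm rmp}$. Lee, Lee, and Kim [3] found such a diagram in detector data. It contains a nonexpanding state (CT2), an expanding state in which oscillations do not grow (CT4), and an expanding state in which they do (CT5). The data departed from theory in three ways. The CT2 state was too wide, the outflow was universal for CT4 but not for CT5, and the CT4–CT5 boundary had the wrong orientation. The use of time-averaged fluxes also lacked a theoretical basis.

Later work refined the theoretical diagram [4], but its boundaries are expressed through an outflow that must be supplied by simulation or measurement, and that is treated as constant. Long localized patterns occur in simulations of three-phase models [5]. Standing clusters of a viscous model have been constructed in the phase plane, with their stability left to numerical tests [2,6]. For models of the Aw–Rascle–Zhang type [7], bottleneck congestion and capacity drop have been seen numerically [8,9], and shocks have been stabilized by feedback control [10]. Formulas for the outflow exist in theories that prescribe how vehicles insert or hesitate [11]. To our knowledge, the outflow, the phase boundaries, and the stability of the pinned state have not been derived together from one set of traffic equations.

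In this paper we give such a derivation. No new data or simulations are used. The model [7] is

$$\rho_t+q_x=f_{\rm rmp}\,\delta(x),\qquad q=\rho v, \tag{1}$$

$$w_t+v\,w_x=\frac{V(\rho)-v}{\tau},\qquad w=v+p(\rho). \tag{2}$$

Its characteristic speeds are $v$ and $v-c$, where $c=\rho p'(\rho)$. We call a state *fast*, *sonic*, or *slow* when $v>c$, $v=c$, or $v<c$. Shocks conserve $\rho$ and $\rho w$, so a standing shock leaves $q$ and $w$ unchanged. It must lead from a fast state to a slow one.

Write $Q=\rho V$ and $W=V+p$. We make three assumptions.

**(H1)** The function $p$ is smooth, $c>0$, $c'\ge0$, and $p\to\infty$ at the upper end of the density range.

**(H2)** The function $V$ is nonincreasing, and smooth except for a possible kink at $\rho_c$. The flux $Q$ has $Q'>0$ below $\rho_c$ and $Q'<0$ above it, and vanishes at $\rho_m$. Also $V(\rho_c)>c(\rho_c)$.

There is then one density $\rho_*\in(\rho_c,\rho_m)$ with $V=c$. We put $Q_*=Q(\rho_*)$. Since

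$$\rho W'=Q'+c-V, \tag{3}$$

we have $W'(\rho_*)<0$, which is the usual condition for instability of homogeneous flow [12]. The last assumption says that stability returns at high density.

**(H3)** There are densities $\rho_*<\rho_1<\rho_2<\rho_m$ such that $W'<0$ on $[\rho_*,\rho_1)$, $W'>0$ on $(\rho_1,\rho_m)$, and $W(\rho_2)=W(\rho_*)$.

Let $\rho_{\rm fr}(q)<\rho_{\rm cg}(q)$ be the two roots of $Q(\rho)=q$. The first is always fast, and the second is slow exactly when $q<Q_*$. Vehicles with a given $w$ can carry at most the flux

$$C(w)=\max_\rho\,\rho\,[w-p(\rho)],\qquad C'(w)=\rho_s, \tag{4}$$

where $\rho_s$ is the maximizing density, at which the flow is sonic. Each flux below $C(w)$ is carried by one fast and one slow state.

Entering vehicles adopt the local value of $w$, as in Ref. [9]. Thus $w$ is continuous at the ramp, while $q$ jumps by $f_{\rm rmp}$. A flow that arrives slow leaves slow or sonic. This is the thin limit of an extended ramp, along which $q$ increases at fixed $w$ and can reach $C(w)$ only at the exit.

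The phase diagram is determined by two functions,

$$F_0(f_{\rm up})=C\big(W(\rho_{\rm fr}(f_{\rm up}))\big), \tag{5}$$

$$Q_{\rm out}(f_{\rm rmp})=\min\{C(W(\rho_H)),\,Q_*\}=Q(\rho_H)+f_{\rm rmp}. \tag{6}$$

The second equality in Eq. (6) fixes the density $\rho_H>\rho_*$. With $F=f_{\rm up}+f_{\rm rmp}$, the results below give the following diagram.

| | $F<Q_{\rm out}$ | $F>Q_{\rm out}$ |
|---|---|---|
| $F<F_0$ | Free flow is the only stationary state. | Congestion expands. For $F<Q_*$, free flow and an unstable cluster also exist. |
| $F>F_0$ | A pinned cluster is the only stationary state. | Congestion expands. There is no stationary state. |

We first find how a congested road discharges. Stationary solutions are taken to be piecewise smooth, with finitely many shocks. On each side of the ramp $q$ is constant, and Eq. (2) becomes

$$\tau q\,w_x=\tau v(c-v)\,\rho_x=Q(\rho)-q. \tag{7}$$

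The flux $\rho c$ of a sonic state increases with $\rho$. In such a state $Q-q=\rho(V-c)$ therefore has the sign of $Q_*-q$. Now $C(w)\ge q$ everywhere, with equality at sonic points, so $w$ has a minimum at any sonic point. By Eq. (7), a sonic point away from the ramp requires $q=Q_*$. Since shocks only lead into slow flow, a slow stretch with $q\ne Q_*$ can end only at the ramp.

It follows that a flow arriving slow at the ramp can be continued to free flow at $x=+\infty$ if and only if the total flux leaving the ramp is

$$f_{\rm down}=\min\{C(w),\,Q_*\}. \tag{8}$$

Indeed, if the exit is sonic, then $f_{\rm down}=C(w)$, and the requirement $w_x\ge0$ at $x=0^+$ gives $f_{\rm down}\le Q_*$. If the exit is slow, then $f_{\rm down}<C(w)$. The slow stretch must end, so $f_{\rm down}=Q_*$.

Conversely, for a sonic exit with $q<Q_*$, Eq. (7) carries $\rho$ monotonically down to $\rho_{\rm fr}(q)$. For $q=Q_*$, the simple zeros of $Q-q$ and $c-v$ at $\rho_*$ cancel. Then $\rho_x$ is continuous and negative for all $\rho>\rho_{\rm fr}(Q_*)$, and the solution again reaches free flow. This passage through a sonic point is the Chapman–Jouguet mechanism known from traveling jams [13].

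Equation (8) determines the extended congested state.

**Result 1.** *For each $0<f_{\rm rmp}<Q_*$ there is exactly one stationary solution on $x<0$ that is slow everywhere, has bounded $w$, and can be continued to free flow. It is homogeneous, with density $\rho_H$ and outflow $Q_{\rm out}$ given by Eq. (6). Let $f_1<f_2$ be the ramp fluxes at which $\rho_H=\rho_1$ and $\rho_H=\rho_2$.*

*(a) For $f_{\rm rmp}<f_1$, small oscillations of every frequency grow towards upstream, and $Q_{\rm out}$ strictly decreases with $f_{\rm rmp}$.*

*(b) For $f_1<f_{\rm rmp}<f_2$, the oscillations sent upstream decay, and $Q_{\rm out}$ strictly increases.*

*(c) For $f_{\rm rmp}\ge f_2$, they decay, and $Q_{\rm out}=Q_*$ exactly.*

*In cases (a) and (b), the spatial growth rate $\sigma$ at high frequency and the slope $\alpha=1-dQ_{\rm out}/df_{\rm rmp}$ are related by*

$$\sigma\ell=\frac{q}{\rho_s c}\Big(1-\frac1\alpha\Big),\qquad \ell=\frac{\tau v(c-v)}{|Q'|}. \tag{9}$$

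*Here $q,v,c,Q'$ are evaluated at $\rho_H$, and $\rho_s=C'(W(\rho_H))$.*

To prove this, note that Eq. (8) gives $q<Q_*$ on $x<0$. Follow a slow solution of Eq. (7) towards upstream. If $\rho<\rho_{\rm cg}(q)$, it becomes sonic within a finite distance. If $\rho>\rho_{\rm cg}(q)$, then $w$ grows without bound. Only the constant solution remains, and Eq. (8) reads $\Phi(\rho_H)=f_{\rm rmp}$, where

$$\Phi(\rho)=\min\{C(W(\rho)),Q_*\}-Q(\rho).$$

By Eqs. (3) and (4), and because $\rho_s<\rho$ in a slow state,

$$\frac{d}{d\rho}\big[C(W)-Q\big]=\rho_sW'-Q'=\frac{\rho_s}{\rho}(c-V)+\Big(1-\frac{\rho_s}{\rho}\Big)|Q'|>0 .$$

The function $Q_*-Q$ increases as well. Hence $\Phi$ increases strictly from $0$ at $\rho_*$ to $Q_*$ at $\rho_m$, and $\rho_H$ is unique. Since $C(W(\rho_*))=Q_*$, assumption (H3) shows that the minimum in Eq. (6) equals $Q_*$ exactly when $\rho_H\ge\rho_2$. Below $\rho_2$,

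$$\frac{dQ_{\rm out}}{df_{\rm rmp}}=\frac{\rho_sW'}{\rho_sW'-Q'}, \tag{10}$$

which has the sign of $W'$.

Next put $s=c-v$. Perturbations proportional to $e^{i\omega t+kx}$ satisfy

$$(i\omega+vk)(i\omega-sk)+(i\omega+Q'k)/\tau=0 .$$

An imaginary root with $\omega\ne0$ requires both terms to vanish. This gives $(v-Q')(s+Q')=0$, which by Eq. (3) means $W'=0$. For $W'\ne0$, the number of roots with ${\rm Re}\,k>0$ is therefore the same for all $\omega>0$. At high frequency the roots are

$$k=\frac{i\omega}{s}+\frac{\rho W'}{\tau cs}+o(1),\qquad k=-\frac{i\omega}{v}+\frac{\rho V'}{\tau cv}+o(1).$$

If $W'<0$, both have negative real part, so every oscillation grows as $x$ decreases. If $W'>0$, the wave that travels upstream decays. Finally $\sigma=-\rho W'/(\tau cs)$, while Eq. (10) gives $1-1/\alpha=\rho_sW'/Q'$. Equation (9) follows, and Result 1 is proved.

The state $\rho_H$ does not depend on $f_{\rm up}$. When $F>Q_{\rm out}$ it cannot pass the upstream flux, and vehicle conservation makes its upstream front recede with speed $(F-Q_{\rm out})/(\rho_H-\rho_{\rm fr})$.

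We turn to the nonexpanding states, that is, stationary solutions with free flow at both ends of the road.

**Result 2.** *Let $0<f_{\rm rmp}<Q_*$ and $F<Q(\rho_c)$. Exclude the lines $f_{\rm up}=Q_*$ and $F=Q_*$, and the points where $F=F_0=Q_{\rm out}$.*

*(a) For $F<Q_*$, a state without a slow region exists if and only if $F\le F_0$. For $F>Q_*$, it exists if and only if $W(\rho_{\rm fr}(f_{\rm up}))>W(\rho_{\rm cg}(F))$.*

*(b) Every other stationary state is a single slow cluster $-L<x<0$ behind a standing shock. It exists if and only if $F<Q_*$ and $F$ lies strictly between $F_0$ and $Q_{\rm out}$. It is then unique, and*

$$L=\tau\int_{\rho_L}^{\rho_0}\frac{v\,(c-v)}{Q(\rho)-f_{\rm up}}\,d\rho,\qquad v=\frac{f_{\rm up}}{\rho}. \tag{11}$$

*Here $\rho_L$ and $\rho_0$ are the slow states with flux $f_{\rm up}$ and with $C(w)=F_0$ and $C(w)=F$, respectively.*

*(c) The width increases with $f_{\rm rmp}$ if $F_0<F<Q_{\rm out}$, and decreases in the opposite case. As $f_{\rm rmp}$ approaches a point of the line $F=Q_{\rm out}$ with $f_{\rm rmp}<f_2$,*

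$$L=\ell\,\ln\frac{Q_*}{|F-Q_{\rm out}|}+O(1). \tag{12}$$

For the proof, observe that $\rho_{\rm fr}$ attracts nearby solutions of Eq. (7) as $x$ increases. The flow coming from $x=-\infty$ is therefore constant up to its first shock. After a shock it stays slow up to the ramp. Beyond the ramp it must be fast, since $F\neq Q_*$.

Without a shock, the flow passes the ramp with $w=W(\rho_{\rm fr}(f_{\rm up}))$, which requires $F\le F_0$. A fast solution of Eq. (7) tends to $\rho_{\rm fr}(F)$ exactly when it starts below $\rho_{\rm cg}(F)$. This is automatic for $F<Q_*$. For $F>Q_*$ it is the stated inequality, because $w$ decreases with $\rho$ on the fast side. This proves (a).

With a shock, Eq. (8) requires $F<Q_*$ and $C(w)=F$ at the ramp. Write $\rho_{\rm cg}$ for $\rho_{\rm cg}(f_{\rm up})$. Behind the shock, Eq. (7) moves $C(w)$ monotonically from $F_0$ towards $C(W(\rho_{\rm cg}))$, which it never reaches. So $F$ must lie strictly between these two values, and integration of Eq. (7) gives Eq. (11). Moreover,

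$$F-Q_{\rm out}=Q(\rho_{\rm cg})-Q(\rho_H),$$

$$F-\min\{C(W(\rho_{\rm cg})),Q_*\}=\Phi(\rho_H)-\Phi(\rho_{\rm cg}).$$

These two differences have the same sign, and are of the same order when small. This proves (b).

For (c), Eqs. (4) and (7) give $\partial L/\partial f_{\rm rmp}=1/(\rho_s w_x)$ at $x=0^-$, and $w_x$ has the sign of $F-F_0$. Equation (12) comes from the simple pole of the integrand of Eq. (11) at $\rho_{\rm cg}$. This completes the proof.

The region $F_0<F<Q_{\rm out}$ is open. It is nonempty whenever $W(0^+)<W(\rho_*)$, as one sees by taking $f_{\rm up}$ small.

We now ask whether the cluster is an attractor, and whether it survives fluctuating fluxes. The method is adapted from the theory of shocks in nozzles [14]. Let the flow arriving at the front be a given smooth solution $(\rho_{\rm in},q_{\rm in})$, defined near $[-L,0]$, and let $f_{\rm rmp}$ depend on time. Suppose that these inputs differ from their stationary values by at most $\varepsilon$, together with their derivatives up to fourth order. At the ramp we impose the sonic discharge $q+f_{\rm rmp}=C(w)$. This presumes that no congestion arrives from downstream, and such events were also removed from the data of Ref. [3].

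Let $X(t)$ be the position of the front, and let $b=\int_X^x(\rho-\rho_{\rm in})\,dx'$ count the excess vehicles. Conservation across the front gives $\rho=\rho_{\rm in}+b_x$ and $q=q_{\rm in}-b_t$. Equation (2) is then a quasilinear second-order equation for $b$, with $b=0$ and $w=w_{\rm in}$ at $x=X$. The stationary profile $\bar b$ has $\bar b'=\rho-\rho_{\rm fr}>0$. We fix the free boundary by writing the graph of $b$ as

$$x=y-\frac{y\,N(y,t)}{L\,\bar b'(y)},\qquad b=\bar b(y)-\Big(1+\frac yL\Big)N(y,t),\qquad -L\le y\le0 .$$

The map $(y,N)\mapsto(x,b)$ has Jacobian $-1$ at $N=0$. The front is at $X=-L+N(-L,t)/(\rho_L-\rho_{\rm fr})$, and to first order $b(x,t)-\bar b(x)=-N$. Let $h(t)$ be the sum of the $L^2$ norms of $N$ and of its derivatives in $y$ and $t$ up to third order.

**Result 3.** *(a) A cluster with $Q_{\rm out}<F<F_0$ has a real, exponentially growing linear mode.*

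*(b) Consider a cluster with $F_0<F<Q_{\rm out}$, on whose density range $V$ is smooth. Suppose that*

$$cV+(2v-c)\rho V'+\rho c'(V-v)>0\ \ \text{on }[-L,0],\qquad 2f_{\rm up}>\rho_s\,c(\rho_0), \tag{13}$$

*where $\rho_s$ is the exit density. There are $K,\gamma>0$ such that, for small $\varepsilon$ and small smooth initial data compatible with the boundary conditions, the solution exists for all time and*

$$h(t)\le K\,[\,h(0)e^{-\gamma t}+\varepsilon\,].$$

*Two such solutions with the same inputs approach each other exponentially. If the time averages of the input deviations and of their first derivatives are $O(\varepsilon^2)$, the time-averaged width is $L+O(\varepsilon^2)$.*

The last hypothesis says that the stationary values are the mean fluxes and that the incoming flow is in equilibrium on average. The conditions (13) are mild. Since $v<V$ and $v<c$ in such a cluster, the first holds wherever $W'\ge0$ or $v\le c/2$. For constant $c$, the second is just $f_{\rm up}>f_{\rm rmp}$.

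We begin the proof with the linearized problem for constant inputs, in which $y$ may be identified with $x$. Here $q=f_{\rm up}$, and

$$\delta\rho=-N_x,\qquad \delta q=N_t,\qquad \delta w=(N_t-sN_x)/\rho .$$

Insert these into $\rho w_t+qw_x=(Q-q)/\tau$, and use the stationary relation $w_x+1/\tau=V/(\tau v)$. The outcome is

$$N_{tt}+BN_{xt}-(AN_x)_x+DN_t+\frac{Q'}{\tau}N_x=0, \tag{14}$$

with $A=vs$, $B=2v-c$, and $D=v_x+V/(\tau v)$. At the front $\delta w+w_x\,\delta X=0$, and at the ramp $\delta q=\rho_s\,\delta w$. These conditions read

$$AN_x=vN_t+q\kappa N\ \ (x=-L),\qquad AN_x=\Big(v-\frac q{\rho_s}\Big)N_t\ \ (x=0). \tag{15}$$

The constant $\kappa=w_x(-L)/(\rho_L-\rho_{\rm fr})$ has the sign of $F-F_0$.

Choose a weight $m>0$ with $m_x/m=-Q'/(\tau A)$. After multiplication by $m$, Eq. (14) becomes

$$m(N_{tt}+BN_{xt}+DN_t)=(mAN_x)_x .$$

Define

$$E=\frac12\int_{-L}^0 m\,(N_t^2+AN_x^2)\,dx+\frac12\,mq\kappa N^2\Big|_{x=-L}.$$

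Multiplying by $N_t$, integrating by parts, and using Eq. (15), we obtain $dE/dt=-\Gamma$, where

$$\Gamma=\int_{-L}^0 m\beta N_t^2\,dx+\frac{mc}{2}N_t^2\Big|_{x=-L}+m\Big(\frac q{\rho_s}-\frac c2\Big)N_t^2\Big|_{x=0} \tag{16}$$

and $\beta=D-(mB)_x/(2m)$. With $\tau A\rho_x=\rho(V-v)$ and $Q'=V+\rho V'$,

$$2\tau A\beta=2Vs+\rho c'(V-v)+(2v-c)Q'=cV+(2v-c)\rho V'+\rho c'(V-v).$$

The conditions (13) thus say that all three coefficients in Eq. (16) are positive.

To prove (a), let $\kappa<0$. Take the solution $e^{\lambda t}N(x)$ of Eq. (14) that satisfies the front condition and has $N(-L)=1$. It is a mode when the continuous function

$$\Delta(\lambda)=\big[AN_x-(v-q/\rho_s)\lambda N\big]_{x=0}$$

vanishes. At $\lambda=0$ the quantity $mAN_x$ is constant, so $\Delta(0)<0$. For large $\lambda$, write $AN_x=(v\lambda+qz)N$. Then $z(-L)=\kappa$, and Eq. (14) gives

$$Az_x=-\lambda\Big(cz-\frac{cV+qV'}{\tau q}\Big)+\frac{Q'}{\tau}z-qz^2 .$$

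Fix $M$ larger than $|\kappa|$ and than the maximum of $|cV+qV'|/(\tau qc)$. For large $\lambda$ the right side points inward at $z=\pm M$, so $|z|\le M$ throughout and $N$ stays positive. Hence $\Delta=qN(z+\lambda/\rho_s)>0$, and $\Delta$ has a positive zero.

To prove (b), let $\kappa>0$. Then $E$ controls $N$ in $H^1$ and $N_t$ in $L^2$. The functional $J=\int mN(N_t+BN_x+DN/2)\,dx$ satisfies $|J|\le KE$ and

$$\frac{dJ}{dt}=\int_{-L}^0 m\,(N_t^2+BN_tN_x-AN_x^2)\,dx+\big[mANN_x\big]_{-L}^{0}\le-E+K\Gamma .$$

The inequality follows from Eq. (15) and the Cauchy–Schwarz inequality. For small $\eta>0$, the functional $\Lambda=E+\eta J$ is therefore equivalent to $E$, and for some $\gamma_1>0$

$$\frac{d\Lambda}{dt}\le-\gamma_1(\Lambda+\Gamma). \tag{17}$$

The full equation has the form $N_{tt}+\tilde BN_{yt}-\tilde AN_{yy}=R$. The functions $\tilde A,\tilde B,R$ depend smoothly on $y,N,N_t,N_y$ and the inputs, and $R$ also on the first derivatives of the inputs. Each boundary condition gives $N_y$ as a smooth function of $N$, $N_t$ and the inputs. Since $h$ bounds the second derivatives of $N$ pointwise, $\tilde A-A$, $\tilde B-B$ and their first derivatives are $O(h+\varepsilon)$.

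Differentiate in time, and let $n=\partial_t^jN$ for $j=0,1,2$. Each $n$ satisfies Eq. (14), with $\tilde A,\tilde B$ multiplying the second derivatives, up to a remainder of $L^2$ norm $O(\varepsilon+h^2)$. The reason is that every nonlinear term of the remainder has at most one third derivative of $N$ as a factor, and its other factors are bounded pointwise. Likewise $n$ satisfies Eq. (15) up to errors $O(\varepsilon+h^2)+O(h+\varepsilon)|n_t|$.

Let $\Lambda_3$ and $\Gamma_3$ be the sums of $\Lambda$ and $\Gamma$ over the three functions $n$, with $\Lambda$ formed from $\tilde A,\tilde B$. Then $\Lambda_3$ controls every derivative in $h$ except $N_{yy}$, $N_{yyt}$ and $N_{yyy}$. These are given by the equation, so $h^2\le K(\Lambda_3+\varepsilon^2)$. The boundary values of $n_t$ are controlled by $\Gamma_3$, and the calculation leading to Eq. (17) now gives

$$\frac{d\Lambda_3}{dt}\le-\big[\gamma_1-K(h+\varepsilon)\big](\Lambda_3+\Gamma_3)+K(\varepsilon+h^2)(\Lambda_3+\Gamma_3)^{1/2}.$$

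While $h+\varepsilon$ is small, this implies $d\Lambda_3/dt\le-2\gamma\Lambda_3+K\varepsilon^2$ for some $\gamma>0$. The bound on $h$ follows. In particular $h$ stays small, so the short-time solution [15] continues for all time.

The difference $n$ of two solutions with the same inputs satisfies Eq. (14), with the coefficients $\tilde A,\tilde B$ of the first solution, up to an error $O(h+\varepsilon)(|n|+|n_t|+|n_y|)$. Here $h$ is the larger of the two norms. It satisfies Eq. (15) up to $O(h+\varepsilon)(|n|+|n_t|)$. These errors are absorbed by Eq. (17), so $\Lambda[n]$ decays exponentially.

Finally, $h=O(\varepsilon)$ at late times. The full problem then equals Eqs. (14) and (15), plus terms linear in the input deviations and their first derivatives, plus $O(\varepsilon^2)$. Average over a long time, so that time derivatives drop out. Any limiting average $\langle N\rangle$ obeys

$$(mA\langle N\rangle_y)_y=O(\varepsilon^2),\qquad \langle N\rangle_y\big|_{0}=O(\varepsilon^2),\qquad \big[A\langle N\rangle_y-q\kappa\langle N\rangle\big]_{-L}=O(\varepsilon^2).$$

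Since $\kappa\ne0$, it follows that $\langle N\rangle=O(\varepsilon^2)$. The front position is linear in $N(-L,t)$, and Result 3 is proved.

A simple example shows that the hypotheses can all be met. Take $V=\min\{v_0,\,u(\rho_m/\rho-1)\}$ and $p=c\ln\rho$, with constant $c$. Then $C(w)=c\,e^{w/c-1}$, and (H1)–(H3) hold if $v_0>c>(e-1)u$. In terms of the speed $v$ of the homogeneous congested state,

$$Q_*=\frac{cu\rho_m}{c+u},\qquad \frac{Q_{\rm out}}{Q_*}=\min\Big\{1,\ \frac{c+u}{v+u}\,e^{v/c-1}\Big\},\qquad F_0=\frac c{v_0}\,e^{v_0/c-1}f_{\rm up}.$$

As an illustration, not a fit, let $v_0=90$, $c=60$, $u=18$ km/h and $\rho_m=145$ veh/km. These formulas give $Q_*\approx2010$, $f_1\approx110$ and $f_2\approx440$ veh/h.

At $f_{\rm up}=1600$ veh/h, clusters exist for $160\lesssim f_{\rm rmp}\lesssim390$ veh/h, and their width runs from zero to infinity over this interval. Inside them $\rho>\rho_c$ and $v<38$ km/h. The first expression in Eq. (13) equals $2V(c-v)+u(c-2v)$, which is positive because $V>v$. All of these clusters are therefore stable.

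We can now compare with the observations of Ref. [3]. There the outflow is universal in CT4, where oscillations do not grow, and is not universal in CT5, where they do. This was a discrepancy as long as one outflow was assigned to all expanding states. In Result 1 it is a consequence of the equations. An exactly universal outflow occurs only without growth, and growth forces the outflow to vary.

The growth is of the observed spatial kind, at least just below $f_1$. The identity $dE/dt=-\Gamma$ also holds for the homogeneous state on $x<0$, with $m=e^{x/\ell}$ and no front terms, and $\beta>0$ near $f_1$. If $2q>\rho_sc$, the weighted energy cannot increase, so oscillations are amplified only as they move away from the ramp. This is the convective instability discussed in Refs. [1,16].

Equation (9) also makes a new prediction. Locally the flux-matching line is $f_{\rm up}+\alpha f_{\rm rmp}={\rm const}$, and $\alpha>1$ exactly where oscillations grow. The estimate $\alpha\approx1.3$ of Ref. [3] is too uncertain to test this.

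The pinned cluster shares three properties with CT2. It fills a two-dimensional region of the diagram, its width increases with the ramp flux, and it forgets its history. Its width is not tied to the size of the ramp. Moreover $L$ is proportional to $\tau$, whereas the phase boundaries and the conditions (13) do not contain $\tau$. Wide stable clusters are thus possible in a standard model. In the example $\ell\approx0.4$ km for $\tau=30$ s, so widths of several kilometers over a broad range of fluxes would call for a relaxation time of minutes. For small fluctuations, Result 3 justifies describing this state by the time-averaged fluxes.

Some limitations should be stated. First, growth sets in on the line $f_{\rm rmp}=f_1$, so the observed CT4–CT5 boundary at nearly constant $f_{\rm up}$ is not reproduced. Nor is the weak dependence of the CT2 width on $f_{\rm up}$.

Second, by Results 2 and 3 a stable cluster never coexists with free flow, while CT2 was seen below the estimated limit of free flow. Coexistence appears if a congested merge discharges only $\theta C(w)$, with $\theta<1$, in the spirit of Ref. [17]. For $F<Q_*$, the same argument then gives clusters with $\kappa>0$ when $\theta F_0<F<\theta C(W(\rho_{\rm cg}))$. Result 3(b) holds for them with $\rho_s$ replaced by $\theta C'(w)$, and free flow still exists for $F\le F_0$.

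Third, Result 1 concerns the stationary discharge and small oscillations about it. We have not proved nonlinear stability of the expanding states, or stability of the standing discharge front in case (c). The mean outflow under large oscillations is not determined here.

In summary, the on-ramp phase diagram of a standard second-order traffic model has been obtained in closed form, with the outflow derived from the equations. The outflow is exactly universal for strong ramps, and it decreases with the ramp flux precisely when oscillations grow. A stationary cluster exists between the limit of free flow and the flux-matching line, and under the conditions (13) the order of these two curves decides its stability. The stable cluster is a local attractor even when the fluxes fluctuate, and its mean width is set by the mean fluxes up to second order.

---

[1] D. Helbing, A. Hennecke, and M. Treiber, Phys. Rev. Lett. **82**, 4360 (1999).

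[2] H. Y. Lee, H.-W. Lee, and D. Kim, Phys. Rev. E **59**, 5101 (1999).

[3] H. Y. Lee, H.-W. Lee, and D. Kim, Phys. Rev. E **62**, 4737 (2000).

[4] D. Helbing, M. Treiber, A. Kesting, and M. Schönhof, Eur. Phys. J. B **69**, 583 (2009). These authors note that in most models the outflow decreases with the bottleneck strength, and neglect this dependence for simplicity.

[5] B. S. Kerner, S. L. Klenov, and D. E. Wolf, J. Phys. A **35**, 9971 (2002).

[6] H. K. Lee, H.-W. Lee, and D. Kim, Phys. Rev. E **69**, 016118 (2004).

[7] A. Aw and M. Rascle, SIAM J. Appl. Math. **60**, 916 (2000); J. M. Greenberg, *ibid.* **62**, 729 (2001); H. M. Zhang, Transp. Res. B **36**, 275 (2002).

[8] F. Siebel, W. Mauser, S. Moutari, and M. Rascle, arXiv:physics/0609237.

[9] O. Kolb, S. Göttlich, and P. Goatin, Netw. Heterog. Media **12**, 663 (2017).

[10] M. Cao, M. Diagne, P. Shang, and L. Yu, arXiv:2604.01382.

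[11] L. Leclercq, J. A. Laval, and N. Chiabaut, Transp. Res. B **45**, 1302 (2011); Y. Han, P. Liu, Z. Liu, and L. Leclercq, arXiv:2602.22019.

[12] G. B. Whitham, *Linear and Nonlinear Waves* (Wiley, New York, 1974). The instability criterion is classical. What Result 1 adds is its relation to the outflow.

[13] J. M. Greenberg, SIAM J. Appl. Math. **64**, 1175 (2004); M. R. Flynn, A. R. Kasimov, J.-C. Nave, R. R. Rosales, and B. Seibold, Phys. Rev. E **79**, 056113 (2009).

[14] T.-P. Liu, Commun. Math. Phys. **83**, 243 (1982); J. Rauch, C. Xie, and Z. Xin, arXiv:1107.5856. The reduction to a scalar wave equation with a weighted energy follows the latter work.

[15] T. Iguchi and D. Lannes, arXiv:1806.07704. We use the local theory of strictly hyperbolic $2\times2$ systems with Lax shocks and noncharacteristic boundaries. If the boundary conditions determine the incoming characteristic variables, compatible $H^k$ data with $k\ge2$ give a unique $H^k$ solution for a time controlled by the size of the data. Here the front condition determines $w$. The ramp condition determines $v$, because $\partial q/\partial v=\rho(c-v)/c\ne0$ at fixed $w$.

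[16] M. Treiber, A. Kesting, and D. Helbing, Transp. Res. B **44**, 983 (2010).

[17] W.-L. Jin, Q.-J. Gan, and J.-P. Lebacque, arXiv:1310.2660.
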